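\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathtt{C}}
\newcommand{\hdim}{\dim_{\mathtt{h}}}
\newcommand{\vcdim}{\dim_{\mathrm{VC}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\first}{first}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{introA}{Theorem \ref{thm:resolution}}
\newtheorem*{introB}{Theorem \ref{thm:betti}}
\newtheorem*{introC}{Proposition \ref{prop:lyubeznik}}

\title{Resolving function classes by intersecting the vertices of a cycle}
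\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A class of Boolean functions on a finite set determines a squarefree monomial
ideal. Chen, Eur, Yang and Zhang proved that when the class is closed under
intersection, the order complex of the class supports a free resolution of this
ideal. We give a one-paragraph proof that quotes no acyclicity criterion and has
no case analysis: a homogeneous cycle bounds its cone from the intersection of
its own vertices. We then read the multigraded Betti numbers directly off the
differential, and show that the resolution is one of Lyubeznik's.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n] := \{0,\ldots,n-1\}$. A set $\CC$ of functions $[n]\to\{0,1\}$ is
called a \emph{function class}. In learning theory, the number of examples needed
to approximate an unknown member of $\CC$ is governed by the following invariant.

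\begin{defn}
The \emph{VC dimension} $\vcdim\CC$ \cite{VC71} is the largest size of a set
$U\subseteq[n]$ on which the members of $\CC$ restrict to all $2^{|U|}$ Boolean
functions.
\end{defn}

Yang \cite{Yan17} attached to $\CC$ a squarefree monomial ideal $I^\star_\CC$,
with one generator for each function (see \S\ref{section:complexes}). He called
its projective dimension the \emph{homological dimension} $\hdim\CC$, and proved
that $\vcdim\CC\le\hdim\CC$ \cite[Theorem 3.11]{Yan17}. A free resolution of
$I^\star_\CC$ therefore bounds the VC dimension from above.

Chen, Eur, Yang and Zhang \cite{CEYZ19} found such a resolution for the class
$\CC(\PP)$ of indicator functions of any intersection-closed family $\PP$ of
sets. Examples include the flats of a matroid, the faces of a polyhedral complex,
and the solution sets of $k$-CNF formulas. Our purpose is to simplify the proof
of their main result, \cite[Theorem 4.3]{CEYZ19}. The notation is explained in
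\S\ref{section:complexes}.

\begin{introA}
If $\PP\subseteq 2^{[n]}$ is intersection-closed, then the complex
$\FF(\Delta_\PP)$ supported on the order complex of $\PP$ is a free resolution of
$S/I^\star_{\CC(\PP)}$.
\end{introA}

The proof in \cite{CEYZ19}, the only earlier one we know, applies the acyclicity
criterion for cellular resolutions \cite{BPS98}, \cite[Proposition 4.5]{MS05}.
For each monomial, it must then determine the subcomplex of faces whose labels
divide that monomial. It does so through a reduction to squarefree monomials, a
dictionary between monomials and partial functions, a closure operator, and three
cases. In the last case the subcomplex is shown to be a cone.

We keep the idea of coning from below, but take the apex from the cycle to be
filled instead of from a monomial: it is the intersection $A$ of the sets that
occur in the cycle $z$. Then
\[
z=\partial(e_A\,z),
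\]
and none of the steps just listed is needed. The only outside fact used is the
Leibniz rule in an exterior algebra.

The Betti numbers, first computed in \cite[Theorem 4.4]{CEYZ19}, also have a
direct derivation. It uses neither the general formula for Betti numbers of
cellular resolutions nor a suspension isomorphism.

\begin{introB}
If $\PP$ is intersection-closed, then the Betti numbers of $I^\star_{\CC(\PP)}$
are supported in the degrees $m(A,B)$ with $A\subseteq B$ in $\PP$, and for
$A\subsetneq B$,
\[
\beta_{i,m(A,B)}\bigl(I^\star_{\CC(\PP)}\bigr)
=\dim_\kk\widetilde H_{i-2}(\Delta_{(A,B)};\kk).
\]
\end{introB}

In \S\ref{section:lyubeznik} we place the resolution in the classical family
constructed by Lyubeznik \cite{Lyu88}. We have not seen this identification
before. The proofs of the two theorems do not depend on it.

\begin{introC}
Order $\PP$ by any linear extension of inclusion. The Lyubeznik complex of
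$I^\star_{\CC(\PP)}$ is $\Delta_\PP$ if and only if $\PP$ is intersection-closed.
\end{introC}

Some ingredients are older than \cite{CEYZ19}. Splitting a complex according to
monomials is also the first step in the proof of the criterion of \cite{BPS98}.
Multiplication by an exterior generator is the standard contraction of a cone,
and Fr\"oberg \cite{Fro79} used it to contract the Taylor complex; see also
\cite[\S1]{Sei02}. Herzog, Hibi and Zheng \cite{HHZ06} studied the same ideals
for meet-semilattices represented by sets of join-irreducibles, and built a
different resolution by iterated mapping cones. The divisibility property of
intersections that we use appears, for distributive lattices, in
\cite[\S4]{HHZ06}.

\section{Function classes and order complexes}\label{section:complexes}

Fix a field $\kk$ and put $S:=\kk[x_j,y_j\mid j\in[n]]$. The variables $x_j$ and
$y_j$ are the $x_{(j,0)}$ and $x_{(j,1)}$ of \cite{CEYZ19}. Let $\PP$ be a family
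of subsets of $[n]$, ordered by inclusion, and let $\CC(\PP)$ be the class of
their indicator functions.

\begin{defn}
The ideal of $\CC(\PP)$ is
\[
I^\star_{\CC(\PP)}:=\langle m_A\mid A\in\PP\rangle,
\qquad\text{where}\qquad
m_A:=\prod_{j\in A}x_j\prod_{j\notin A}y_j .
\]
\end{defn}

\begin{defn}\label{defn:complex}
The \emph{order complex} $\Delta_\PP$ has as $i$-faces the chains
$\sigma=\{C_0\subsetneq\cdots\subsetneq C_i\}$ in $\PP$. The \emph{label} of
$\sigma$ is $m_\sigma:=\lcm(m_{C_0},\ldots,m_{C_i})$, and the empty chain has
label $1$. In the complex $\FF(\Delta_\PP)$, the module $F_i$ is free over $S$
with one generator $b_\sigma$ of multidegree $m_\sigma$ for each $i$-face
$\sigma$, and
\begin{equation}\label{eq:differential}
\partial b_\sigma=\sum_{r=0}^{i}(-1)^r\,
\frac{m_\sigma}{m_{\sigma\setminus\{C_r\}}}\;b_{\sigma\setminus\{C_r\}} .
\end{equation}
\end{defn}

In particular $F_{-1}=S$ and $\partial b_{\{A\}}=m_A$, so the cokernel of
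$F_0\to F_{-1}$ is $S/I^\star_{\CC(\PP)}$.

\medskip
We clear the denominators in \eqref{eq:differential}. Let $E$ be the exterior
algebra over $S$ on generators $e_A$ for $A\in\PP$, and let $\partial$ be the
$S$-linear graded derivation of $E$ with $\partial e_A=1$. The Leibniz rule reads
\begin{equation}\label{eq:leibniz}
\partial(e_Az)=z-e_A\,\partial z\qquad(z\in E).
\end{equation}
For a chain $\sigma$ as above, put $e_\sigma:=e_{C_0}\cdots e_{C_i}$. Then
$\partial e_\sigma=\sum_r(-1)^re_{\sigma\setminus\{C_r\}}$, so the elements
$m_\sigma e_\sigma$ satisfy \eqref{eq:differential}. We may thus set
$b_\sigma=m_\sigma e_\sigma$ and regard $\FF(\Delta_\PP)$ as the subcomplex of
$E$ with $\kk$-basis
\begin{equation}\label{eq:basis}
w\,e_\sigma,\qquad\text{$\sigma$ a chain, \quad $w$ a monomial divisible by
$m_C$ for every $C\in\sigma$.}
\end{equation}

\section{Intersection-closed function classes}\label{section:main}

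\begin{defn}
The family $\PP$ is \emph{intersection-closed} if it contains $A\cap B$ whenever
it contains $A$ and $B$.
\end{defn}

\begin{thm}\label{thm:resolution}
If $\PP\subseteq2^{[n]}$ is intersection-closed, then $\FF(\Delta_\PP)$ is exact
at $F_i$ for all $i\ge0$, and so is a free resolution of $S/I^\star_{\CC(\PP)}$.
\end{thm}

\begin{proof}
Let $z\in F_i$ be a nonzero cycle. Since $\partial$ does not change the monomial
$w$ in \eqref{eq:basis}, we may assume that all terms of $z$ have the same $w$.
Let $A\in\PP$ be the intersection of all the sets $C$ that occur in the chains of
$z$. If $j\in A$ then $x_j$ divides each of these $m_C$, and if $j\notin A$ then
$y_j$ divides at least one of them. Hence $m_A$ divides $w$. As $A$ lies below
every chain of $z$, multiplication by $e_A$ takes each term $we_\sigma$ of $z$ to
zero or to another element of \eqref{eq:basis}. So $e_Az\in F_{i+1}$, and
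$\partial(e_Az)=z$ by \eqref{eq:leibniz}.
\end{proof}

\begin{eg}
Take $n=2$ and let $\PP$ consist of $A=\emptyset$, $B=\{0\}$ and $C=\{1\}$, so
that $m_A=y_0y_1$, $m_B=x_0y_1$ and $m_C=x_1y_0$. With $w=x_0x_1y_0y_1$, the
syzygy between the last two generators is
\[
z=x_1y_0\,b_{\{B\}}-x_0y_1\,b_{\{C\}}=w(e_B-e_C).
\]
Its vertices intersect in $A$, and it is the boundary of
$e_Az=x_1b_{\{A,B\}}-x_0b_{\{A,C\}}$. If $A$ is removed from $\PP$, then $F_1=0$
and exactness fails.
\end{eg}

\begin{rem}
The proof works over any commutative ring $\kk$. It also works for any finite
meet-semilattice with monomial labels such that $m_{a\wedge b}$ always divides
$\lcm(m_a,m_b)$: take the apex to be the meet of the vertices of $z$.
\end{rem}

We turn to the Betti numbers. For $A\subseteq B$ in $\PP$, put
\[
m(A,B):=\prod_{j\in B}x_j\prod_{j\notin A}y_j .
\]
This monomial determines $A$ and $B$, and it is the label of every chain with
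bottom $A$ and top $B$. For $A\subsetneq B$, let $\Delta_{(A,B)}$ be the order
complex of $\{C\in\PP\mid A\subsetneq C\subsetneq B\}$. The empty chain is always
a face of $\Delta_{(A,B)}$, of dimension $-1$.

\begin{thm}\label{thm:betti}
Let $\PP\subseteq2^{[n]}$ be intersection-closed, and write
$I=I^\star_{\CC(\PP)}$. Then
\[
\beta_{0,m(A,A)}(I)=1\quad\text{for $A\in\PP$,}\qquad
\beta_{i,m(A,B)}(I)=\dim_\kk\widetilde H_{i-2}(\Delta_{(A,B)};\kk)
\quad\text{for $A\subsetneq B$ in $\PP$,}
\]
and all other multigraded Betti numbers of $I$ are zero.
\end{thm}

\begin{proof}
By Theorem \ref{thm:resolution}, the modules $F_i$ with $i\ge0$ resolve $I$. So
the Betti numbers are the dimensions of the multigraded pieces of the homology of
this resolution after all variables are set to zero. The resulting complex has
the nonempty chains as a $\kk$-basis, and its piece of degree $m(A,B)$ is spanned
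by the chains with bottom $A$ and top $B$. For $A=B$ this piece is a single copy
of $\kk$ in position $0$.

Let $A\subsetneq B$. Deleting an endpoint of a chain from $A$ to $B$ changes its
label, while deleting an interior element does not. So exactly the terms with
$0<r<i$ survive in \eqref{eq:differential}, with coefficients $(-1)^r$. Omitting
$A$ and $B$ from each chain now identifies the piece of degree $m(A,B)$ with the
reduced chain complex of $\Delta_{(A,B)}$, shifted by two and with its
differential negated.
\end{proof}

For nonempty $\PP$, put $\rank\PP:=\dim\Delta_\PP$. We recover the bound of
\cite[Corollary 4.6]{CEYZ19}, on which that paper bases its applications to
$k$-CNFs and constraint satisfaction problems.

\begin{cor}
If $\PP$ is nonempty and intersection-closed, then
$\hdim\CC(\PP)\le\rank\PP$.
\end{cor}

\begin{proof}
The modules $F_i$ with $i\ge0$ resolve $I^\star_{\CC(\PP)}$, and $F_i=0$ for
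$i>\rank\PP$.
\end{proof}

\section{Lyubeznik resolutions}\label{section:lyubeznik}

We recall Lyubeznik's construction \cite{Lyu88} in the form given by Novik
\cite{Nov02}; see also \cite[\S6]{Mer11}. Let $\PP\subseteq2^{[n]}$ be any
family, and fix a total order $\prec$ on $\PP$ that extends inclusion.

\begin{defn}
For nonempty $\tau\subseteq\PP$, let $\first(\tau)$ be the $\prec$-first
$D\in\PP$ such that $m_D$ divides $\lcm(m_C\mid C\in\tau)$. A set
$\sigma\subseteq\PP$ is \emph{rooted} if $\first(\tau)\in\tau$ for every nonempty
$\tau\subseteq\sigma$. The rooted sets form the \emph{Lyubeznik complex} of
$I^\star_{\CC(\PP)}$ with respect to $\prec$.
\end{defn}

\begin{prop}\label{prop:lyubeznik}
The Lyubeznik complex equals $\Delta_\PP$ if and only if $\PP$ is
intersection-closed.
\end{prop}

\begin{proof}
Comparing variables shows that $m_D$ divides $\lcm(m_C\mid C\in\tau)$ exactly
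when $\bigcap\tau\subseteq D\subseteq\bigcup\tau$. If $\PP$ is
intersection-closed, it follows that $\first(\tau)=\bigcap\tau$. Every nonempty
subset of a chain contains its own intersection, and a pair of incomparable sets
does not. So the rooted sets are the chains.

Conversely, suppose that the rooted sets are the chains. Given $A,B\in\PP$, put
$D=\first(\{A,B\})$, so that $D\preceq A$ and $A\cap B\subseteq D$. Since
$\lcm(m_D,m_A)$ divides $\lcm(m_A,m_B)$, we have $\first(\{D,A\})=D$. Singletons
are always rooted, so $\{D,A\}$ is rooted and hence is a chain. As $D\preceq A$,
this gives $D\subseteq A$. By symmetry $D\subseteq B$, and therefore
$A\cap B=D\in\PP$.
\end{proof}

\begin{rem}
Lyubeznik's theorem states that for every monomial ideal and every total order on
its minimal generators, the complex of rooted sets supports a free resolution.
Proposition \ref{prop:lyubeznik} thus exhibits Theorem \ref{thm:resolution} as a
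special case of it. For a general ideal, one must choose an order and check that
rootedness survives coning. For intersection-closed families the apex lies below
every vertex of the cycle, which is why the proof in \S\ref{section:main} needs
neither step.
\end{rem}

\end{document}
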